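\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\flag}{\operatorname{Fl}}
\newcommand{\perm}{\operatorname{Perm}}
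\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Conormal modules and the class of a torus orbit closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a manifestly nonnegative integral rule for the Schubert class expansion of every torus orbit closure in the complete flag variety, over every field. Each coefficient is the rank of an explicit matrix of weighted placements. This covers the Schubert coefficients of all realizable matroids and flag matroids.

The rule comes with a representation-theoretic refinement. The conormal space of the orbit at one point generates a module for the Borel subgroup. We show that this module is filtered by Kra\'skiewicz--Pragacz modules and that its character represents the class of the orbit closure. For the permutahedral variety, the coefficients counted by Nadeau and Tewari's parking procedure turn out to be ranks of generalized Sylvester resultants.
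\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\kk$ be a field. Let $T\subset B\subset \GL_n$ be the groups of invertible diagonal and upper triangular matrices, and let $\flag_n=\GL_n/B$ be the complete flag variety. Every $g\in\GL_n(\kk)$ determines a toric subvariety $Z_g\coloneqq\overline{TgB/B}$. Its class in the Chow ring expands in the classes of the Schubert varieties $X_w=\overline{BwB/B}$:
\begin{equation}\label{eq:expansion}
[Z_g]=\sum_{\ell(w)=\dim Z_g}a_w(g)\,[X_w].
\end{equation}
The $a_w(g)$ are nonnegative integers for geometric reasons. They depend only on the flag matroid of $g$; see \cite{GGMS,Spe09,FS12,CDMS} for this circle of ideas. The problem is to describe them in a way that displays their nonnegativity.

For generic $g$, the variety $Z_g$ is the permutahedral variety $\perm_n$, and we write $a_w$ for its coefficients. This case goes back to Klyachko \cite{Kly85} and was taken up by Anderson--Tymoczko \cite{AT10}. It was settled by Nadeau--Tewari \cite{NT}, who used forest polynomials to show that $a_w$ counts the reduced words of $w^{-1}$ that are $\Omega$-parking words. Their rule has since been explained by degenerating $\perm_n$ into toric Richardson varieties \cite{Lian,NST}, and such degenerations exist in all types \cite{KSS}.

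Special orbits are harder, since every realizable matroid occurs among them. Equivariant localization gives signed formulas, which make sense for all matroids \cite{Spe09,FS12,BF22}. Larson--Stapledon \cite{LS26} and Li \cite{Li26} recently proved that the resulting numbers are nonnegative for all matroids and all flag matroids respectively. In another direction, Spink--Tewari \cite{ST26}, Lam \cite{Lam26} and Hodges--Yin \cite{HY26} have found positive rules for Schubert structure constants, that is, for the classes of Richardson varieties. These rules reach $Z_g$ only after its class has been written as a sum of Richardson classes. We know of no earlier positive rule for an arbitrary $Z_g$.

In this article we give one. It is of the same kind as Lam's rule: the coefficient is the rank of an explicit combinatorial matrix.

\subsection{Statement of results}

Let $F_p$ be the span of the first $p$ columns of $g$. The diagonal matrices that preserve every $F_p$ form a unital subalgebra of $\kk^n$. They are therefore the diagonal matrices that are constant on the blocks of some set partition of $[n]$, whose blocks we call the \emph{blocks} of $g$. Call $I\subset[n]$ \emph{admissible} if it omits exactly one element of each block. Admissible sets have cardinality $d\coloneqq\dim Z_g$. Fix such an $I$, fix $w\in S_n$ of length $d$, and set
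\[
\inv(w)\coloneqq\{(p,q)\mid p<q,\ w(p)>w(q)\}.
\]

\smallskip
\noindent\emph{Placements}: A \emph{placement} assigns to each $(p,q)\in\inv(w)$ a triple $(p',q',i)$ with $1\le p'\le p<q\le q'\le n$, in such a way that $(p,q)\mapsto i$ is a bijection $\inv(w)\to I$. Its \emph{weight} is
\[
\pm\prod_{(p,q)\in\inv(w)}g_{ip'}\,(g^{-1})_{q'i},
\]
where the sign is that of the bijection, with $\inv(w)$ ordered lexicographically. Its \emph{source} is the multiset of pairs $(p',p)$, and its \emph{target} is the multiset of pairs $(q,q')$. The \emph{placement matrix} $M_w(g)$ has rows indexed by sources and columns indexed by targets. Each entry is the total weight of the placements with that source and target.

\begin{theorem}\label{th:rule}
For every field $\kk$, every $g\in\GL_n(\kk)$ and every $w\in S_n$ of length $\dim Z_g$, we have
\[
a_w(g)=\rk M_w(g).
\]
\end{theorem}

Thus $a_w(g)$ counts the sources whose row is not in the span of the earlier rows, for any fixed order on sources. When $\kk=\mathbb{F}_2$, all signs and weights disappear and this is a parity condition; see Section~\ref{subsec:computing}.

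Theorem~\ref{th:rule} is the numerical shadow of a statement about modules. Let $\fn$ be the space of strictly upper triangular matrices, with $B$ acting on $\Lambda\fn$ by left multiplication. The conormal space to $Z_g$ at $gB$ is identified with
\[
C_g\coloneqq\{\xi\in\fn\mid g\xi g^{-1}\text{ has zero diagonal}\}.
\]
The \emph{conormal module} $\cN_g$ is the $B$-submodule of $\Lambda\fn$ generated by the top exterior power of $C_g$. The same construction applied to a Schubert cell of class $\schub{v}$ produces the Kra\'skiewicz--Pragacz module $R_v$, whose character is the Schubert polynomial $\schub{v}$ \cite{KP04}. Torus orbits behave in the same way.

\begin{theorem}\label{th:module}
Assume that $\kk$ is algebraically closed. Then $\cN_g$ has a filtration by Kra\'skiewicz--Pragacz modules in which $R_{w_0w}$ occurs exactly $a_w(g)$ times. In particular,
\[
\ch\cN_g=\sum_{w}a_w(g)\,\schub{w_0w}
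\]
represents the class $[Z_g]$.
\end{theorem}

For the permutahedral variety, $g$ can be eliminated from the rule. Let $P_p(z)$ and $Q_q(z)$ be polynomials of degrees $p-1$ and $n-q$ with indeterminate coefficients. For $\ell(w)=n-1$, let $\operatorname{Res}_w$ be the determinant of the coefficients of $1,z,\dots,z^{n-2}$ in the $n-1$ polynomials $P_pQ_q$ with $(p,q)\in\inv(w)$.

\begin{theorem}\label{th:perm}
Over any field, $a_w$ is the least number of terms in an expression $\operatorname{Res}_w=\sum_k f_k(P)\,h_k(Q)$. This least number therefore counts the reduced words of $w^{-1}$ that are $\Omega$-parking words.
\end{theorem}

\begin{example}
Take $w=21543$. The four polynomials are $P_1Q_2$, $P_3Q_4$, $P_3Q_5$ and $P_4Q_5$. Up to a monomial factor, $\operatorname{Res}_w$ is the determinant of $Q_2$, $zP_3$, $P_3$, $P_4$, which is linear in the four coefficients of the cubic $Q_2$. No nonzero $Q_2$ makes it vanish for all $P_3$ and $P_4$. So exactly four terms are needed, in agreement with the value $a_{21543}=4$ found in \cite{NT}.
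\end{example}

Theorems~\ref{th:rule} and~\ref{th:module} are proved together by a squeeze. Writing $r_w=\rk M_w(g)$, we show that $a_w(g)\le r_w$ for every $w$, and that
\begin{equation}\label{eq:squeeze}
\sum_w r_w\,\schub{w_0w}(1,\dots,1)\ \le\ \dim\cN_g\ \le\ \sum_w a_w(g)\,\schub{w_0w}(1,\dots,1).
\end{equation}
The left inequality in~\eqref{eq:squeeze} is due to Lam \cite[Proposition 2.7]{Lam26}, who builds on Watanabe \cite{W16,W17}. The language of placements and the use of both left and right multiplication on $\fn$ are also Lam's. He obtains equality for $R_u\otimes R_v$ by an induction based on the Pieri rule. We replace that induction by two geometric arguments, one using Bezoutians and the other the trace on differential forms.

Two further lines of work are close to ours. Belkale \cite{Bel04} and Derksen--Schofield--Weyman \cite{DSW07} turn the solutions of a \emph{generic} intersection problem into a basis of a space of determinants, and our bound $a_w(g)\le r_w$ is in this spirit. Berget--Fink \cite{BF22} showed, in characteristic zero, that the equivariant Hilbert series of a matrix orbit closure depends only on its matroid.

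\medskip
\noindent\textbf{Outline of article}:
Section~\ref{sec:bg} fixes notation and states the results that we quote. Section~\ref{sec:modules} relates conormal modules to placement matrices and proves the left inequality in~\eqref{eq:squeeze}. Section~\ref{sec:lower} proves that $a_w(g)\le r_w$. Section~\ref{sec:upper} proves the right inequality in~\eqref{eq:squeeze} and deduces the main theorems. Section~\ref{sec:applications} treats the permutahedral variety, matroids and computation. Section~\ref{sec:remarks} records the limits of the rule. One combinatorial lemma is postponed to Appendix~\ref{app}.

\section{Background}\label{sec:bg}

Neither $a_w(g)$ nor $\rk M_w(g)$ changes when the field is extended. From now on we assume that $\kk$ is algebraically closed and that $n\ge2$. We write $\ft$ and $\fb$ for the algebras of diagonal and upper triangular matrices, $e_{pq}$ for the matrix units, and $N=\binom n2$.

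\subsection{Schubert classes}

We follow \cite{Ful92}. Let $\cF_1\subset\dots\subset\cF_n$ be the tautological bundles on $\flag_n$, and let $x_p=-c_1(\cF_p/\cF_{p-1})$. The opposite Schubert variety $X^w=\overline{B^-wB/B}$ has class $\schub{w}(x_1,\dots,x_n)$, and $X_w$ has class $\schub{w_0w}$. Hence
\[
a_w(g)=\int_{Z_g}\schub{w}.
\]
Integration over $\flag_n$ is the divided difference $\partial_{w_0}$ followed by evaluation at $0$. The $\schub{v}$ with $v\in S_n$ lie in the span of the \emph{Artin monomials} $\prod_p x_p^{c_p}$, where $c_p\le n-p$. These monomials are linearly independent modulo the ideal $\mathrm{Sym}_n^+$ generated by symmetric polynomials with zero constant term. We need the following standard identity.

\begin{lemma}\label{lem:diagonal}
If $f$ lies in the span of the Artin monomials, then
\[
\int_{\flag_n}f(x)\prod_{p<q}(y_p-x_q)=f(y).
\]
\end{lemma}

\begin{proof}
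Apply $\partial_{w_0}$ to the integrand, and call the result $R(x,y)$. It is symmetric in $x$. Expand $\partial_{w_0}$ as a sum over $\sigma\in S_n$ and set $x=y$. Only terms with $\sigma(q)\ge q$ for all $q$ survive, so $R(y,y)=f(y)$. It follows that $R(0,y)\equiv f(y)$ modulo $\mathrm{Sym}_n^+$. Both sides lie in the span of the Artin monomials in $y$, so they are equal.
\end{proof}

\subsection{Torus orbits}

For admissible $I$, let $\ft_I$ be the span of the $e_{ii}$ with $i\in I$. Let $T_I\subset T$ be the subtorus on which $t_i=1$ for $i\notin I$. The stabilizer of $gB$ in $T$ is cut out by linear equations. As a scheme it is therefore the torus of matrices constant on blocks, and $T_I$ is a complement to it. So $t\mapsto tgB$ is an isomorphism from $T_I$ onto the open orbit of $Z_g$, and $\dim Z_g=|I|$.

\subsection{Kra\'skiewicz--Pragacz modules}

A \emph{diagram} is a set $D$ of pairs $(p,q)$ with $1\le p<q\le n$. Let $e_D\in\Lambda\fn$ be the wedge of the $e_{pq}$ with $(p,q)\in D$, in lexicographic order, and let $[e_D]$ extract its coefficient. Left and right multiplication give commuting actions of $B$ on $\Lambda\fn$. Modules, weights and characters always refer to the left action.

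The weight of $e_D$ is its sequence of row counts. This sequence is the Lehmer code of a unique $u\in S_n$, namely the $u$ for which $\inv(u)$ has the same row counts. For a submodule $L\subset\Lambda\fn$, we write $L[u]$ for the corresponding weight space.

\begin{theorem}[{\cite[Theorem 4.1, Remark 5.3]{KP04}; see \cite[Section 2]{Lam26}}]\label{th:KP}
In any characteristic, the $B$-submodule $R_v\subset\Lambda\fn$ generated by $e_{\inv(v)}$ has character $\schub{v}$.
\end{theorem}

Write $u\prec v$ if $u^{-1}$ precedes $v^{-1}$ lexicographically. The next lemma is \cite[Lemma 4.1]{Lam26}, which follows from \cite{W16}. We include a proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:order}
Suppose that a diagram $D$ has the row counts of $\inv(u)$ and the column counts of $\inv(v)$. Then $v\preceq u$. If $u=v$, then $D=\inv(v)$.
\end{lemma}

\subsection{Bezoutians and traces}

We quote two classical facts. Neither needs a separability hypothesis, which is why our results hold in every characteristic.

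Let $K$ be a field and let $f_1,\dots,f_m\in K[y_1,\dots,y_m]$. Choose polynomials $\Theta_{ij}(y,\tilde y)$ with
\[
f_i(y)-f_i(\tilde y)=\sum_j\Theta_{ij}\cdot(y_j-\tilde y_j).
\]
The determinant of $\Theta$ is called a \emph{Bezoutian} of the system.

\begin{theorem}[Scheja--Storch \cite{SS75}; see also \cite{BCRS}]\label{th:bezout}
Suppose that $A=K[y]/(f_1,\dots,f_m)$ is finite-dimensional. Then the image of $\det\Theta$ in $A\otimes_KA$ is a nondegenerate tensor. In particular, if this image equals $\sum_{k=1}^r\alpha_k\otimes\beta_k$, then the $\beta_k$ span $A$, and so $r\ge\dim A$.
\end{theorem}

\begin{lemma}\label{lem:trace}
Let $\pi\colon Y\to Y'$ be a surjective morphism between smooth projective varieties of the same dimension. Then there is a nonzero map of sheaves $\pi_*\omega_Y\to\omega_{Y'}$.
\end{lemma}

\begin{proof}
Away from a closed subset of $Y'$ of codimension at least two, $\pi$ is finite and flat. There, duality for finite morphisms \cite[Chapter III]{Har66} gives $\pi_*\omega_Y\cong\mathcal{H}om(\pi_*\cO_Y,\omega_{Y'})$, and we evaluate at $1$. The resulting map extends over $Y'$ because $\omega_{Y'}$ is a line bundle on a smooth variety.
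\end{proof}

\section{Conormal modules}\label{sec:modules}

\subsection{From placements to minors}

Let $X$ and $Y$ be upper triangular matrices. Consider the $n\times N$ matrix
\begin{equation}\label{eq:matrix}
\Big[\,(gX)_{ip}\,(Yg^{-1})_{qi}\,\Big]_{i\in[n],\ p<q}.
\end{equation}
For $h=\operatorname{diag}(h_1,\dots,h_n)$, the combination of its rows with coefficients $h_i$ lists the entries of $Yg^{-1}hgX$ below the diagonal. Hence the rows in any one block sum to zero. If $X$ and $Y$ are invertible, these sums generate all relations among the rows.

\begin{definition}
For a diagram $D$ of size $d$, let $\Delta_D(X,Y)$ be the minor of~\eqref{eq:matrix} with rows $I$ and columns $D$. Set $\Delta_w\coloneqq\Delta_{\inv(w)}$.
\end{definition}

By the row relations, changing the admissible set $I$ changes $\Delta_D$ only by a sign. This freedom is the key to Section~\ref{sec:upper}.

Expanding the determinant shows that $M_w(g)$ is the coefficient matrix of $\Delta_w$. Sources index the monomials $\prod X_{p'p}$ and targets index the monomials $\prod Y_{qq'}$. So $r_w\coloneqq\rk M_w(g)$ is the least number of terms in an expression $\Delta_w=\sum_kf_k(X)h_k(Y)$. We call this number the \emph{rank} of $\Delta_w$. It is also the dimension of the span of the functions $X\mapsto\Delta_w(X,Y)$ as $Y$ ranges over $B$.

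\subsection{From minors to modules}

Let $\bF\coloneqq F_1\oplus\dots\oplus F_{n-1}$, a vector space of dimension $N$. For $u=(u_1,\dots,u_{n-1})\in\bF$, write $u_{p,i}$ for the $i$th coordinate of $u_p\in\kk^n$. Let $V$ be the space of polynomial functions on $\bF$ spanned by the maximal minors of
\begin{equation}\label{eq:V}
\big[\,u_{p,i}\,(g^{-1})_{qi}\,\big]_{i\in I,\ p<q}.
\end{equation}
These minors are the $\Delta_D(X,1)$, written in terms of the columns $u_p$ of $gX$.

\begin{lemma}\label{lem:dictionary}
We have $\dim\cN_g=\dim V$. Furthermore, $r_w$ is the dimension of the span of the linear functionals
\[
\cN_g\to\kk,\qquad\zeta\mapsto[e_{\inv(w_0w)}](\zeta Y),\qquad Y\in B.
\]
\end{lemma}

\begin{proof}
The space $C_g$ is cut out by the $d$ independent linear forms $\phi_i(\xi)=(g\xi g^{-1})_{ii}$ with $i\in I$. Let $e_{\mathrm{top}}$ be the wedge of all the $e_{pq}$. We may scale a generator $\nu$ of $\Lambda^{N-d}C_g$ so that
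\[
\xi_1\wedge\dots\wedge\xi_d\wedge\nu=\det[\phi_i(\xi_j)]\,e_{\mathrm{top}}
\]
for all $\xi_j\in\fn$. The entries of~\eqref{eq:matrix} are the numbers $\phi_i(Xe_{pq}Y)$. For $X,Y\in B$ we therefore have
\[
\Delta_D(X,Y)\,e_{\mathrm{top}}=(Xe_DY)\wedge\nu=\chi(X)\chi'(Y)\;e_D\wedge(X^{-1}\nu Y^{-1}),
\]
where $\chi$ and $\chi'$ are the determinants of left and right multiplication on $\fn$. Thus, up to these characters and a sign, $\Delta_D(X,Y)$ is the coefficient in $X^{-1}\nu Y^{-1}$ of the diagram complementary to $D$.

The vectors $X^{-1}\nu$ span $\cN_g$. The span of the values of a vector-valued function has the same dimension as the span of its coordinate functions, which gives the first claim. The second follows because $\inv(w_0w)$ is the complement of $\inv(w)$.
\end{proof}

\subsection{A filtration}

Put $L=\cN_g$. Let $L_{\preceq v}$ be the submodule generated by the weight spaces $L[u]$ with $u\preceq v$, and define $L_{\prec v}$ in the same way. These submodules filter $L$. The next result and its proof are those of \cite[Proposition 2.7]{Lam26}, specialized to our module.

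\begin{proposition}\label{prop:filtration}
Let $\ell(w)=d$ and $v=w_0w$. Then $L_{\preceq v}/L_{\prec v}$ surjects onto $R_v^{\oplus r_w}$. Consequently
\[
\dim\cN_g\ \ge\ \sum_{\ell(w)=d}r_w\,\schub{w_0w}(1,\dots,1).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}, there are $Y_1,\dots,Y_{r_w}\in B$ for which the functionals $\zeta\mapsto[e_{\inv(v)}](\zeta Y_k)$ are independent on $L$. They vanish on all weight spaces other than $L[v]$, so they are independent on $L[v]$.

Let $\Phi_k(\zeta)$ be the projection of $\zeta Y_k$ onto the span of those $e_D$ that have the column counts of $\inv(v)$. Left multiplication preserves column counts, so $\Phi_k$ is a map of $B$-modules. By Lemma~\ref{lem:order}, it kills $L[u]$ for $u\prec v$, and hence kills $L_{\prec v}$. By the same lemma it sends $L[v]$ into $\kk e_{\inv(v)}$. So $(\Phi_1,\dots,\Phi_{r_w})$ maps $L[v]$ onto $(\kk e_{\inv(v)})^{\oplus r_w}$, and it maps $L_{\preceq v}$ onto $R_v^{\oplus r_w}$. The inequality now follows from Theorem~\ref{th:KP}.
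\end{proof}

\section{A lower bound for the rank}\label{sec:lower}

We show that $\Delta_w$ is a Bezoutian of the intersection problem that defines $a_w(g)$.

\begin{proposition}\label{prop:lower}
For every $w$ of length $d$, we have $0\le a_w(g)\le r_w$.
\end{proposition}

\begin{proof}
Let $\gamma\in\GL_n$ be general. The dimension statement in Kleiman's theorem \cite{Kle74} holds in every characteristic. It shows that $Z_g\cap\gamma X^w$ is finite, and that it lies in the open orbit of $Z_g$ and in the open cell of $\gamma X^w$. Both of these are smooth, so $a_w(g)$ is the length of the intersection scheme \cite[Proposition 8.2]{Ful98}.

Let $\fu$ be the span of the $e_{qp}$ with $p<q$ and $(p,q)\notin\inv(w)$. It is closed under matrix multiplication, and $c\mapsto wcB$ is an isomorphism from $1+\fu$ onto the open cell of $X^w$. Consider the system
\begin{equation}\label{eq:system}
t\,g\,b-\gamma\,w\,c=0,\qquad t\in1+\ft_I,\quad b\in\fb,\quad c\in1+\fu.
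\end{equation}
It has $n^2$ equations in $d+(N+n)+(N-d)=n^2$ unknowns. Over any $\kk$-algebra, a solution has $t$ and $b$ invertible, and $b$ is determined by $t$ and $c$. So~\eqref{eq:system} defines the intersection scheme, and its coordinate ring $A$ has dimension $a_w(g)$.

The difference between the left side of~\eqref{eq:system} at $(t,b,c)$ and at $(\tilde t,\tilde b,\tilde c)$ is
\[
(t-\tilde t)\,g\,b+\tilde t\,g\,(b-\tilde b)-\gamma w\,(c-\tilde c).
\]
A Bezoutian is therefore the determinant of
\[
\Theta\colon\ft_I\oplus\fb\oplus\fu\to\operatorname{Mat}_n,\qquad(h,\beta,\kappa)\mapsto h\,g\,b+\tilde t\,g\,\beta-\gamma w\,\kappa.
\]
Work over $A\otimes A$. Precompose $\Theta$ with $(h,\beta,\kappa)\mapsto(\tilde th,\tilde b\beta,-\tilde c\kappa)$, and then multiply on the left by the inverse of $\tilde tg\tilde b=\gamma w\tilde c$. Both operations multiply the determinant by units of $1\otimes A$. The resulting map is
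\[
(h,\beta,\kappa)\mapsto\tilde b^{-1}g^{-1}h\,g\,b+\beta+\kappa.
\]
The entries in positions $(q,p)$ with $(p,q)\in\inv(w)$ are coordinates on $\operatorname{Mat}_n/(\fb\oplus\fu)$. For $h=e_{ii}$, the $(q,p)$ entry of the first summand is $(gb)_{ip}(\tilde b^{-1}g^{-1})_{qi}$. Hence $\det\Theta$ equals $\Delta_w(b,\tilde b^{-1})$ times a unit of $1\otimes A$. This is a sum of $r_w$ pure tensors, so Theorem~\ref{th:bezout} gives $\dim A\le r_w$.
\end{proof}

\section{An upper bound for the dimension}\label{sec:upper}

Set
\[
\delta\coloneqq\sum_{\ell(w)=d}a_w(g)\,\schub{w_0w}(1,\dots,1).
\]
Then $\delta>0$, because $[Z_g]\ne0$ and the $a_w(g)$ are nonnegative. Our goal is to show that $\dim V\le\delta$. We realize $\delta$ as the degree of a field extension, and then use a trace to embed $V$ in $\kk^\delta$.

\subsection{A field extension of degree $\delta$}

Choose a smooth projective toric variety $\Sigma\supset T_I$ on which $t\mapsto tgB$ extends to a morphism $\Sigma\to Z_g$. This morphism is birational. Let $\cE$ be the pullback to $\Sigma$ of $\cF_1\oplus\dots\oplus\cF_{n-1}$. It is a rank $N$ subbundle of the trivial bundle with fiber $W\coloneqq(\kk^n)^{n-1}$. Diagonal matrices act on each summand of $W$, and the fiber of $\cE$ over $t\in T_I$ is $t\bF$. We use $(t,u)\in T_I\times\bF$ as coordinates for the vector $tu$ in that fiber.

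Put $m=d+N$. The bundle of lines $\bP(\cE)$ is smooth and projective of dimension $m-1$, and $W^*$ generates $\cO(1)$. So a general linear map $\lambda\colon W\to\kk^m$ defines a morphism $\pi\colon\bP(\cE)\to\bP^{m-1}$. Its degree is
\[
\int_{\bP(\cE)}c_1(\cO(1))^{m-1}=\int_\Sigma c(\cE)^{-1}=\int_{Z_g}\prod_{p<q}(1-x_q)=\delta,
\]
where the last equality uses~\eqref{eq:expansion} and Lemma~\ref{lem:diagonal}. In particular $\pi$ is surjective. Set
\[
(z_1,\dots,z_m)\coloneqq\lambda(tu),\qquad\bK\coloneqq\kk(z_1,\dots,z_m),\qquad\bL\coloneqq\kk(t,u).
\]
Let $\bK_j$ and $\bL_j$ consist of the elements that are homogeneous of degree $j$ in $u$. Then $\bK_0\subset\bL_0$ is the extension of function fields induced by $\pi$. The fields $\bK$ and $\bL$ arise from these by adjoining the transcendental element $z_1$. Thus $[\bL:\bK]=\delta$, and $\bL=\bL_j\otimes_{\bK_0}\bK$ for every $j$.

Let $\frac{dt}{t}$ be the wedge of the $dt_i/t_i$ with $i\in I$, and let $du$ be a constant volume form on $\bF$. Call $\varphi\in\bL_d$ \emph{regular} if $\varphi\,\frac{dt}{t}\wedge du$ has no poles on the total space of $\cE$.

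\begin{lemma}\label{lem:constant}
There is a nonzero $\bK$-linear map $\Tr\colon\bL\to\bK$ that sends regular elements into $\kk$.
\end{lemma}

\begin{proof}
For $\varphi\in\bL_d$, the form $\varphi\,\frac{dt}{t}\wedge du$ has weight $d+N=m$ under scaling of the fibers. Contraction with the Euler vector field identifies $\bL_d$ with the space of rational sections of $\omega_{\bP(\cE)}(m)$, and it takes regular elements to global sections. Twisting the map of Lemma~\ref{lem:trace} gives a nonzero map
\[
\pi_*\big(\omega_{\bP(\cE)}(m)\big)\to\omega_{\bP^{m-1}}(m)\cong\cO_{\bP^{m-1}}.
\]
At the generic point, this is a nonzero $\bK_0$-linear map $\bL_d\to\bK_0$. It sends global sections to global functions on $\bP^{m-1}$, which are constants. Now extend scalars from $\bK_0$ to $\bK$.
\end{proof}

\subsection{A spanning set}

Fix a basis $b_1,\dots,b_N$ of $\bF$. For $a\in\bF$, define a polynomial in $t$ by the $m\times m$ determinant
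\begin{equation}\label{eq:H}
H_a(t)\coloneqq\det\Big[\ t_i\,\lambda(e_{ii}a)\ \ (i\in I)\ \Big|\ \lambda(tb_1),\dots,\lambda(tb_N)\ \Big].
\end{equation}
Note that $t_i\lambda(e_{ii}a)=\lambda(te_{ii}a)$. If $E$ is a block, then $\sum_{i\in E}e_{ii}a\in\bF$. So the vectors $t_i\lambda(e_{ii}a)$ with $i\in E$ sum to a combination of the last $N$ columns. It follows that $H_a$, like $\Delta_D$, changes only by a sign when $I$ is replaced in~\eqref{eq:H} by another admissible set.

\begin{lemma}\label{lem:span}
The polynomials $H_a$ with $a\in\bF$ span $\bL$ over $\bK$.
\end{lemma}

\begin{proof}
The $\bK$-algebra presented by the $m$ variables $t,u$ and the $m$ equations $\lambda(tu)=z$ is $\kk[t,u]\otimes_{\kk[z]}\bK$. This ring lies between $\bK$ and $\bL$, so it is a field, and hence it equals $\bL$.

We have $tu-\tilde t\tilde u=(t-\tilde t)u+\tilde t(u-\tilde u)$. So the polynomial $H_u(\tilde t)/\prod_{i\in I}\tilde t_i$ is a Bezoutian of this system. By Theorem~\ref{th:bezout}, the coefficients of $H_u(t)/\prod_{i\in I}t_i$, viewed as a polynomial in $u$, span $\bL$ over $\bK$. The same is then true of the coefficients of $H_u(t)$. Since $\kk$ is infinite, these coefficients are $\kk$-linear combinations of the $H_a$.
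\end{proof}

\subsection{Orders along the boundary}

The next lemma is the heart of the proof. It uses two different admissible sets, one for each factor.

\begin{lemma}\label{lem:regular}
For $f\in V$ and $a\in\bF$, the product $f(u)H_a(t)$ is regular.
\end{lemma}

\begin{proof}
We may assume that $f$ is a maximal minor of~\eqref{eq:V}. The product lies in $\bL_d$, and the corresponding form has no poles over $T_I$. It remains to compute its order along the preimage in $\cE$ of a boundary divisor of $\Sigma$. Write $\ord$ for this valuation, and put $\mu_i=\ord(t_i)$ for $i\in[n]$. The integer vector $\mu$ is nonzero, and it vanishes outside $I$. So it is nonconstant on some block.

Choose a frame $v_1,\dots,v_N$ of $\cE$ near the generic point of the divisor, with fiber coordinates $y_1,\dots,y_N$. The $v_k$ are $W$-valued functions without poles there, and $tu=\sum_ky_kv_k$. Write $v_k=\sum_lG_{lk}\,tb_l$ with $G_{lk}\in\kk(t)$. The coordinates of $u$ in the basis $(b_l)$ are then $Gy$. Since $\frac{dt}{t}$ has a simple pole along the divisor,
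\begin{equation}\label{eq:ord1}
\ord\Big(\frac{dt}{t}\wedge du\Big)=\ord(\det G)-1.
\end{equation}

Multiplying~\eqref{eq:H} by $\det G$ replaces its last $N$ columns by the vectors $\lambda(v_k)$, which have no poles. The column indexed by $i$ is $t_i$ times a constant vector. Hence, for every admissible $I'$,
\begin{equation}\label{eq:ord2}
\ord(H_a)+\ord(\det G)\ \ge\ \sum_{i\in I'}\mu_i.
\end{equation}

The coordinates $t_iu_{p,i}$ of $tu$ have no poles, so $\ord(u_{p,i})\ge-\mu_i$. Up to sign, $f$ may be computed from the rows in any admissible set $I''$. Hence
\begin{equation}\label{eq:ord3}
\ord(f)\ \ge\ -\sum_{i\in I''}\mu_i.
\end{equation}

Let $I'$ omit an element of each block where $\mu$ is smallest, and let $I''$ omit one where $\mu$ is largest. Combining~\eqref{eq:ord1}, \eqref{eq:ord2} and~\eqref{eq:ord3} gives
\[
\ord\Big(fH_a\,\frac{dt}{t}\wedge du\Big)\ \ge\ -1+\sum_{\text{blocks }E}\Big(\max_{i\in E}\mu_i-\min_{i\in E}\mu_i\Big)\ \ge\ 0.\qedhere
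\]
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\dim\cN_g\le\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, we can choose $a_1,\dots,a_\delta\in\bF$ so that the $H_{a_j}$ form a $\bK$-basis of $\bL$. By Lemmas~\ref{lem:constant} and~\ref{lem:regular},
\[
f\longmapsto\big(\Tr(fH_{a_1}),\dots,\Tr(fH_{a_\delta})\big)
\]
is a $\kk$-linear map $V\to\kk^\delta$. If $f$ is in its kernel, then $\Tr(f\bL)=0$. Since $\bL$ is a field and $\Tr\ne0$, this forces $f=0$. So $\dim V\le\delta$, and Lemma~\ref{lem:dictionary} completes the proof.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems~\ref{th:rule} and~\ref{th:module}]
Propositions~\ref{prop:lower}, \ref{prop:filtration} and~\ref{prop:upper} give
\[
\delta\ \le\ \sum_wr_w\,\schub{w_0w}(1,\dots,1)\ \le\ \dim\cN_g\ \le\ \delta.
\]
So equality holds throughout. Each $\schub{w_0w}(1,\dots,1)$ is positive and each $r_w\ge a_w(g)$, so the first equality gives $r_w=a_w(g)$ for all $w$. The second equality shows that the surjections of Proposition~\ref{prop:filtration} are isomorphisms, and that they account for all nonzero steps of the filtration. The character formula follows from Theorem~\ref{th:KP}.
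\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The permutahedral variety}

\begin{proof}[Proof of Theorem~\ref{th:perm}]
Choose distinct $\alpha_1,\dots,\alpha_n\in\kk$ and let $g_{ip}=\alpha_i^{p-1}$. All flag minors of $g$ are nonzero Vandermonde determinants. So $Z_g$ is a permutahedral variety, and $I=[n-1]$ is admissible.

We have $(gX)_{ip}=P_p(\alpha_i)$, where the coefficients of $P_p$ are the entries in column $p$ of $X$. Put $c_i=\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}$. Lagrange interpolation gives $\sum_ic_iR(\alpha_i)=0$ whenever $\deg R\le n-2$. By a dimension count, the annihilator of $F_{q-1}$ therefore consists of the vectors $(c_iQ(\alpha_i))_i$ with $\deg Q\le n-q$. Rows $q,\dots,n$ of $g^{-1}$ form a basis of this annihilator. After an invertible linear change of the variables in row $q$ of $Y$, we thus have $(Yg^{-1})_{qi}=c_iQ_q(\alpha_i)$.

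It follows that $\Delta_w$ is $\operatorname{Res}_w$ times the nonzero constant $c_1\cdots c_{n-1}\prod_{i<j<n}(\alpha_j-\alpha_i)$. The first assertion now follows from Theorem~\ref{th:rule}, and the second from \cite[Theorem 1.1]{NT}.
\end{proof}

\subsection{Matroids}

Let $M$ be a connected matroid of rank $k$ on $[n]$, realized by vectors $v_1,\dots,v_n\in\kk^k$. Let $v_1^*,\dots,v_n^*$ be a Gale dual configuration. This means that the $v_i^*$ span $\kk^{n-k}$ and that $\sum_iv_i\otimes v_i^*=0$. Let $\rho$ be a partition of $n-1$ that fits in the $k\times(n-k)$ rectangle. The \emph{Schubert coefficient} $d_\rho(M)$ is the integral of $s_\rho(x_1,\dots,x_k)$ over the corresponding torus orbit closure in the Grassmannian.

\begin{corollary}\label{cor:matroid}
Let $\xi_1,\dots,\xi_k$ and $\eta_1,\dots,\eta_{n-k}$ be vectors of indeterminates, of lengths $k$ and $n-k$ respectively. Then $d_\rho(M)$ is the rank, with respect to the two sets of variables $\xi$ and $\eta$, of
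\[
\det\Big[\ \langle v_i,\xi_r\rangle\,\langle v_i^*,\eta_s\rangle\ \Big]_{i\in[n-1],\ (r,s)\in\rho}.
\]
\end{corollary}

\begin{proof}
Choose $g$ whose first $k$ columns have rows $v_i$, and such that the last $n-k$ rows of $g^{-1}$ have columns $v_i^*$. Since $M$ is connected, the only diagonal matrices preserving $F_k$ are scalars. So $Z_g$ maps birationally onto the orbit closure in the Grassmannian. Hence $d_\rho(M)=a_w(g)$, where $w$ is the $k$-Grassmannian permutation of shape $\rho$. The inversions of $w$ are the pairs $(k+1-r,k+s)$ with $(r,s)\in\rho$.

Thus $\pm\Delta_w$ is the specialization of the displayed determinant to triangular systems of vectors $\xi$ and $\eta$. The determinant is unchanged when a multiple of $\xi_r$ is added to $\xi_{r'}$ with $r'>r$, and likewise for $\eta$. These operations bring general $\xi$ and $\eta$ to triangular form separately. So the specialization preserves the rank.
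\end{proof}

\begin{example}
Let $\rho=(2,1)$. Take the vectors $(1,0),(1,0),(0,1),(1,1)$, with Gale dual $(1,1),(-1,0),(0,1),(0,-1)$. Normalize $\xi_1=(s,1)$, $\xi_2=(1,0)$, $\eta_1=(1,y)$ and $\eta_2=(0,1)$. The determinant is $\pm sy$, so $d_\rho(M)=1$. For the uniform matroid $U_{2,4}$, Theorem~\ref{th:perm} gives instead the resultant of two linear polynomials, which has rank $2$.
\end{example}

On the toric variety $\Sigma$, the class $x_1+\dots+x_p$ is the nef class attached to the matroid polytope of $F_p$. So the $a_w(g)$ are determined by mixed volumes of these polytopes. This has a consequence in linear algebra.

\begin{corollary}
The ranks of the matrices $M_w(g)$ and the character of $\cN_g$ depend only on the flag matroid of $g$. They do not depend on the realization or on the field.
\end{corollary}

\subsection{Parity and computation}\label{subsec:computing}

Suppose that $g$ has entries in $\mathbb{F}_2$, and keep only the placements of weight $1$. Following Lam, call a source \emph{odd} if there is a set of targets that is reached by an odd number of placements from this source, and by an even number from each earlier source. This says precisely that its row is not in the span of the earlier rows. So $a_w(g)$ is the number of odd sources.

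The placement matrix can be exponentially large, but there is no need to write it down.

\begin{corollary}
For $g\in\GL_n(\mathbb{Q})$, the number $\min(r,a_w(g))$ can be computed in randomized time polynomial in $r$ and the size of the input.
\end{corollary}

\begin{proof}
For generic $X_1,\dots,X_r$ and $Y_1,\dots,Y_r$, the $r\times r$ matrix $[\Delta_w(X_j,Y_k)]$ has rank $\min(r,r_w)$. Its minors have degree at most $2dr$. By the Schwartz--Zippel lemma, random entries from $\{1,\dots,8nr\}$ achieve this rank with probability at least $3/4$. Each $\Delta_w(X_j,Y_k)$ is a $d\times d$ determinant.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{What the rule does not give}

Like Lam's rule, Theorem~\ref{th:rule} does not show that the coefficients lie in $\#\mathrm{P}$. We do not know how to test in polynomial time whether a row lies in the span of the earlier rows. For the generic orbit, the parking rule of \cite{NT} is stronger in this respect.

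Our rule also needs a realization. It therefore does not cover nonrealizable matroids, whose coefficients are nonnegative by \cite{LS26,Li26}. Finally, the proof uses left and right matrix multiplication separately, which confines it to type $A$.

\subsection{Classes and characters}

The equality of a class with a character in Theorem~\ref{th:module} is not a formal matter. Liu \cite{Liu10} conjectured an analogous equality between classes of diagram varieties and characters of Specht modules, and Pawlowski \cite{Paw18} disproved it. For torus orbits the decisive input is Lemma~\ref{lem:regular}, which makes the trace pairing constant. This use of traces goes back to the Euler--Jacobi formula. Constant pairings of this kind are also characteristic of Ulrich sheaves, whose connection with B\'ezout formulas is developed by Eisenbud--Schreyer \cite{ES03}.

\subsection{Parking words}

By Theorem~\ref{th:perm}, the row space of the coefficient matrix of $\operatorname{Res}_w$ has dimension equal to the number of $\Omega$-parking reduced words of $w^{-1}$. We do not know an explicit basis indexed by these words. Of the two symmetries discussed in \cite{NT}, the identity $a_w=a_{w_0ww_0}$ amounts to exchanging the roles of $P$ and $Q$. The identity $a_w=a_{w^{-1}}$ is not apparent from the determinant.

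\appendix

\section{Proof of Lemma~\ref{lem:order}}\label{app}

We use induction on $n$, the case $n=1$ being trivial. Let $j=v^{-1}(1)$. Column $j$ of $\inv(v)$ contains all $j-1$ possible pairs, so the same holds for $D$. Hence rows $1,\dots,j-1$ of $D$ are nonempty. Row $u^{-1}(1)$ of $\inv(u)$ is empty, so the same holds for $D$. Therefore $u^{-1}(1)\ge j$. If this inequality is strict, then $v\prec u$ and we are done.

Suppose that $u^{-1}(1)=j$. In each of $D$, $\inv(u)$ and $\inv(v)$, column $j$ is full and row $j$ is empty. Delete the index $j$ from all three diagrams, delete the value $1$ from $u$ and $v$, and renumber. This gives a diagram $D'$ and permutations $u',v'\in S_{n-1}$ that satisfy the hypothesis. By induction $v'\preceq u'$, and so $v\preceq u$. If $u=v$, then $D'=\inv(v')$, and so $D=\inv(v)$.\qed

\begin{thebibliography}{GGMS}

\bibitem[AT10]{AT10} D.~Anderson and J.~Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra 323 (2010).

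\bibitem[BCRS]{BCRS} E.~Becker, J.-P.~Cardinal, M.-F.~Roy and Z.~Szafraniec, \emph{Multivariate Bezoutians, Kronecker symbol and Eisenbud--Levine formula}, in Algorithms in Algebraic Geometry and Applications, Birkh\"auser, 1996.

\bibitem[Bel04]{Bel04} P.~Belkale, \emph{Invariant theory of $GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004).

\bibitem[BF22]{BF22} A.~Berget and A.~Fink, \emph{Equivariant $K$-theory classes of matrix orbit closures}, Int. Math. Res. Not. (2022).

\bibitem[CDMS]{CDMS} A.~Cameron, R.~Dinu, M.~Micha{\l}ek and T.~Seynnaeve, \emph{Flag matroids: algebra and geometry}, in Interactions with Lattice Polytopes, Springer, 2022.

\bibitem[DSW07]{DSW07} H.~Derksen, A.~Schofield and J.~Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. Lond. Math. Soc. 76 (2007).

\bibitem[ES03]{ES03} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. 16 (2003).

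\bibitem[FS12]{FS12} A.~Fink and D.~Speyer, \emph{$K$-classes for matroids and equivariant localization}, Duke Math. J. 161 (2012).

\bibitem[Ful92]{Ful92} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[GGMS]{GGMS} I.~Gelfand, M.~Goresky, R.~MacPherson and V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987).

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HY26]{HY26} R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Kle74]{Kle74} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[Kly85]{Kly85} A.~Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. 19 (1985).

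\bibitem[KP04]{KP04} W.~Kra\'skiewicz and P.~Pragacz, \emph{Schubert functors and Schubert polynomials}, European J. Combin. 25 (2004).

\bibitem[KSS26]{KSS} A.~Knutson, M.~Sanchez and M.~Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

\bibitem[Lam26]{Lam26} T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem[Li26]{Li26} E.~Li, \emph{Schubert positivity for filtered bundles}, arXiv:2611.31862.

\bibitem[Lia24]{Lian} C.~Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, Int. Math. Res. Not. (2024).

\bibitem[Liu10]{Liu10} R.~I.~Liu, \emph{Specht modules and Schubert varieties for general diagrams}, Ph.D. thesis, MIT, 2010.

\bibitem[LS26]{LS26} M.~Larson and A.~Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.

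\bibitem[NST24]{NST} P.~Nadeau, H.~Spink and V.~Tewari, \emph{The geometry of quasisymmetric coinvariants}, arXiv:2410.12643.

\bibitem[NT23]{NT} P.~Nadeau and V.~Tewari, \emph{Forest polynomials and the class of the permutahedral variety}, arXiv:2306.10939.

\bibitem[Paw18]{Paw18} B.~Pawlowski, \emph{Cohomology classes of interval positroid varieties and a conjecture of Liu}, Electron. J. Combin. 25 (2018).

\bibitem[Spe09]{Spe09} D.~Speyer, \emph{A matroid invariant via the $K$-theory of the Grassmannian}, Adv. Math. 221 (2009).

\bibitem[SS75]{SS75} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem[ST26]{ST26} H.~Spink and V.~Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.

\bibitem[Wat16]{W16} M.~Watanabe, \emph{An approach towards Schubert positivities of polynomials using Kra\'skiewicz--Pragacz modules}, European J. Combin. 58 (2016).

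\bibitem[Wat17]{W17} M.~Watanabe, \emph{Kra\'skiewicz--Pragacz modules and Pieri and dual Pieri rules for Schubert polynomials}, J. Math. Sci. Univ. Tokyo 24 (2017).

\end{thebibliography}

\end{document}
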